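\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\D}{\mathcal D_4}
\newcommand{\Rt}{\mathcal R}
\newcommand{\Sh}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\argmin}{arg\,min}

\title[Theta minimization by Voronoi weights]
{On minima of the theta function in dimension four: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Theta(\alpha,L)=\sum_{v\in L}e^{-\pi\alpha|v|^2}$ be the theta
function of a lattice $L\subset\R^4$, and let $\D=2^{-1/4}D_4$.
We give a short proof that, up to isometry,
\[
 \argmin_{\covol(L)=1}\Theta(\alpha,L)=\D
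 \qquad\text{for every }\alpha>0.
\]
This was conjectured by Sarnak--Str\"ombergsson (\cite{SS}, 2006) and
first proved, with computer assistance, by Luo--Wei (\cite{LW}, 2026).
The proof given here can be checked by hand. It combines Voronoi's
reduction theory and Jensen's inequality with one identity between
cubic polynomials. It also shows that, unless $L$ is isometric to $\D$,
the function
$e^{7\sqrt2\pi\alpha/5}\bigl(\Theta(\alpha,L)-\Theta(\alpha,\D)\bigr)$
is strictly increasing and strictly convex for $\alpha\ge1$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results and background}
The theta and Epstein zeta functions of a lattice $L\subset\R^4$ are
\[
 \Theta(\alpha,L)=\sum_{v\in L}e^{-\pi\alpha|v|^2}\quad(\alpha>0),
 \qquad
 E(L,s)=\sum_{v\in L\setminus\{0\}}|v|^{-2s}\quad(s>2).
\]
Write $D_4$ for the lattice of integer vectors with even coordinate
sum, so that $\D=2^{-1/4}D_4$ has covolume one. The purpose of this
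paper is to give a simple proof of the following theorem of
Luo--Wei~\cite{LW}.

\begin{theorem}[Minima of the theta function]\label{thm:main}
If $L\subset\R^4$ is a lattice of covolume one which is not isometric
to $\D$, then
\[
 \Theta(\alpha,L)>\Theta(\alpha,\D)\qquad\text{for all }\alpha>0.
\]
\end{theorem}

As in~\cite{LW}, the statement for the Epstein zeta function is
obtained by integrating in $\alpha$.

\begin{theorem}[Minima of the Epstein zeta function]\label{thm:Epstein}
For $L$ as in Theorem~\ref{thm:main}, one has $E(L,s)>E(\D,s)$ for all
$s>2$. The analytic continuations satisfy the same inequality for
$0<s<2$.
\end{theorem}

In dimension two, the problem goes back to Rankin~\cite{Rankin}, and
Montgomery~\cite{Mont} showed that the hexagonal lattice is the theta
minimizer at every scale. For dimension three, see the recent
preprints of Luo--Wei~\cite{LW3} and Qiu--Cheng--Hao--Liu~\cite{QCHL}.
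In dimensions eight and twenty-four, the answer is contained in the
universal optimality theorem of
Cohn--Kumar--Miller--Radchenko--Viazovska~\cite{CKMRV}, which builds
on the linear programming bounds of Cohn--Elkies~\cite{CE} and
Cohn--Kumar~\cite{CK}.

In dimension four, Sarnak--Str\"ombergsson~\cite{SS} showed that $\D$
is a strict local minimizer. Coulangeon~\cite{Coul} and
Coulangeon--Sch\"urmann~\cite{CoS} developed the local theory in terms
of spherical designs. To our knowledge, the only earlier proof of the
global statement is that of Luo--Wei~\cite{LW}. It treats separately
neighborhoods of $D_4$ and $A_4$, lattices with a short vector,
extreme scales, and the remaining stationary points. It relies on
twelve auxiliary polynomials and thirty further families of
polynomials, on Sturm sequences, and on interval subdivisions carried
out by computer.

The proof below uses no result of~\cite{LW} and no machine
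computation. Its numerical content is a few inequalities in one
variable and bounds for three rapidly convergent series, all of which
are written out.

Several of the tools are borrowed. The moment identities on the shells
of $D_4$ underlie~\cite{SS,Coul,CoS,LW}. The classification of perfect
quaternary forms, Jensen's inequality on a root system (with equal
weights), and Hermite interpolation against two moments all occur
in~\cite{LW}. B\'etermin~\cite{Bet} combined eutaxy with convexity for
lattices with prescribed shortest vectors. The use of Gaussians times
polynomials with double zeros in Poisson summation comes from~\cite{CE}.
What we add is a bound for the Voronoi weights of an arbitrary
lattice, the resulting comparison for potentials with a double zero,
and the passage from these potentials to the Gaussian.

\subsection{Lattices and Voronoi reduction}\label{subsec:voronoi}
We write $A[v]=v^TAv$, $x_+=\max(x,0)$, and
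\[
 \tau=\pi\sqrt2=4.44288\ldots.
\]
Let $A_4=\{v\in\Z^5:\sum v_i=0\}$, viewed in a four-dimensional
Euclidean space. The lattices
\[
 \Lambda_D=2^{-1/2}D_4,\qquad \Lambda_A=2^{-1/2}A_4
\]
have covolumes $1/2$ and $\sqrt5/4$. Their shortest vectors, called
\emph{roots}, are the $24$ unit vectors $(\pm e_i\pm e_j)/\sqrt2$ and
the $20$ unit vectors $(e_i-e_j)/\sqrt2$, respectively.

We use three classical facts.
\begin{enumerate}
\item[(F1)] If $\covol(L)=1$ and $L^*$ is the dual lattice, Poisson
summation gives $\Theta(\alpha,L)=\alpha^{-2}\Theta(1/\alpha,L^*)$.
Moreover, $\D^*$ is isometric to $\D$ \cite[Chapter~4]{CS}.
\item[(F2)] The set $\Lambda_D\setminus\{0\}$ is the union of the
shells $\Sh_k=\{v\in\Lambda_D:|v|^2=k\}$, $k\ge1$. By Jacobi's
four-square theorem, $|\Sh_k|=24\sigma_k$, where $\sigma_k$ is the sum
of the odd divisors of $k$ \cite[Chapter~4]{CS}.
\item[(F3)] Every positive definite matrix is a nonnegative linear
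combination of the matrices $mm^T$, where $m$ runs over the integral
minimal vectors of some perfect form (Voronoi~\cite{Vor}). Every
perfect form in four variables is a multiple of a Gram matrix of $D_4$
or $A_4$ (Korkine--Zolotareff~\cite{KZ}). See also
\cite[Chapter~3]{Sch}.
\end{enumerate}

Let $L$ have covolume one, and write $2^{-1/4}L=B\Z^4$. Apply (F3) to
$(B^TB)^{-1}$. The resulting perfect form is a multiple of $C^TC$,
where $\Lambda=C\Z^4$ is $\Lambda_D$ or $\Lambda_A$. Put
$A=(BC^{-1})^T(BC^{-1})$. Then, for every function $g\ge0$,
\begin{equation}\label{eq:transfer}
 \sum_{v\in L}g\bigl(|v|^2/\sqrt2\bigr)=\sum_{v\in\Lambda}g(A[v]),
 \qquad
 \det A=\begin{cases}1,&\Lambda=\Lambda_D,\\4/5,&\Lambda=\Lambda_A.\end{cases}
\end{equation}
Let $\Rt$ contain one root of $\Lambda$ from each antipodal pair. By
construction, $A^{-1}=C(B^TB)^{-1}C^T$ is a nonnegative combination of
the matrices $rr^T$, $r\in\Rt$. Setting $d=4/\tr A^{-1}$, we obtain
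\begin{equation}\label{eq:weights}
 S:=dA^{-1}=4\sum_{r\in\Rt}p_r\,rr^T,
 \qquad p_r\ge0,\qquad \sum_{r\in\Rt}p_r=1.
\end{equation}
We call any such numbers $p_r$ \emph{Voronoi weights}. Let
$0<\lambda_1\le\dots\le\lambda_4$ be the eigenvalues of $S$. Computing
$\tr S$, $\tr(AS)$ and $\det S$ gives
\begin{equation}\label{eq:basic}
 \sum_j\lambda_j=4,\qquad
 \sum_{r\in\Rt}p_rA[r]=d,\qquad
 d^4=\lambda_1\lambda_2\lambda_3\lambda_4\det A.
\end{equation}
Hence $d\le1$ by the arithmetic--geometric mean inequality. If $d=1$,
then $\Lambda=\Lambda_D$ and $A=I$, so $L$ is isometric to $\D$.
Throughout Sections~\ref{sec:weights} and~\ref{sec:comparison} we keep
this notation and set
\[
 \delta=1-d,\qquad X=\sum_j(\lambda_j-1)^2=\tr S^2-4,\qquad
 W=12\sum_{r\in\Rt}p_r^2.
\]
Since $|\Rt|\le12$, we have $1\le W\le12$.

\subsection{Outline of the proof}
By \eqref{eq:basic}, the numbers $A[r]$ have weighted mean $d\le1$,
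whereas for $\D$ they all equal one. If $\sqrt g$ is convex, the roots
therefore contribute at least $24g(d)/W$ to \eqref{eq:transfer},
against $24g(1)$ for $\D$. In Section~\ref{sec:weights}, we bound $W$
in terms of the spectrum of $S$. For a potential that is steep enough
at $1$, the gain in $g(d)$ then outweighs the factor $1/W$.

The Gaussian $e^{-\tau\alpha u}$ is not steep enough when $\alpha$ is
near one, but it becomes so after multiplication by $(u-7/5)^2$.
In Section~\ref{sec:comparison}, we prove that $\D$ is the unique
minimizer for
\[
 (u-7/5)^2e^{-\tau\alpha u}\quad(\alpha\ge1)
 \qquad\text{and}\qquad
 (u-7/5)^2(2u+1)e^{-\tau u}.
\]
Three scalar estimates for these potentials are deferred to
Appendix~\ref{app}.

In Section~\ref{sec:theta}, we remove the extra factor. Let
\begin{equation}\label{eq:Psi}
 \Psi(\alpha)=e^{7\tau\alpha/5}
 \bigl(\Theta(\alpha,L)-\Theta(\alpha,\D)\bigr).
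\end{equation}
The first family of potentials gives $\Psi''>0$ on $[1,\infty)$.
The potentials at $\alpha=1$, applied to both $L$ and $L^*$, give
$\Psi(1)>0$ and $\Psi'(1)>0$ through Poisson summation. This proves
Theorem~\ref{thm:main}. Section~\ref{sec:epstein} deduces
Theorem~\ref{thm:Epstein}.

\section{Bounds for the Voronoi weights}\label{sec:weights}
In this section, we show that the weights can be far from uniform
only if $S$ is far from the identity.

\begin{theorem}[Bounds for the weights]\label{thm:weights}
If $\Lambda=\Lambda_D$, the Voronoi weights can be chosen so that
\begin{equation}\label{eq:WD}
 W\le1+\tfrac34X+\tfrac12(2-3\lambda_1)_+^2.
\end{equation}
If $\Lambda=\Lambda_A$, then $\delta>0.054$ and
\begin{equation}\label{eq:WA}
 W\le\tfrac65+\tfrac29(0.2+16.8\,\delta)^2.
\end{equation}
\end{theorem}

Both bounds come from expanding $\tr S^2$. For the second we also
need the following standard inequality.

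\begin{lemma}[A determinant bound from two moments]\label{lem:det}
Write $X=12y^2$ with $y\ge0$. Then $y<1$ and
$\det S\le(1+3y)(1-y)^3$.
\end{lemma}
\begin{proof}
We have $y<1$ because $\sum\lambda_j^2<16$, and we may assume $y>0$.
Since $\sum(\lambda_j-1)=0$, the Cauchy--Schwarz inequality gives
$(\lambda_j-1)^2\le3X/4$, so $\lambda_j\le1+3y$. Let $Q$ be the
quadratic polynomial that agrees with $\log$ to first order at $1-y$
and in value at $1+3y$. The third derivative of $\log$ is positive, so
the Hermite remainder formula gives $\log\le Q$ on $(0,1+3y]$. The
quadruples $(\lambda_j)$ and $(1-y,1-y,1-y,1+3y)$ have the same sum and
the same sum of squares. Hence
\[
 \sum_j\log\lambda_j\le\sum_jQ(\lambda_j)=3\log(1-y)+\log(1+3y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Let $\Lambda=\Lambda_D$. The three partitions of $\{1,2,3,4\}$ into
pairs divide $\Rt$ into three orthonormal bases $F_1,F_2,F_3$, and
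roots in different bases have inner product $\pm1/2$. Put
$\gamma_i=\sum_{r\in F_i}p_r$. By \eqref{eq:weights},
\begin{equation}\label{eq:Sr}
 S[r]=4p_r+1-\gamma_i\qquad(r\in F_i).
\end{equation}
Substituting this in $\tr S^2=4\sum p_rS[r]$ gives
\begin{equation}\label{eq:Wexact}
 W=\tfrac34X+3(\gamma_1^2+\gamma_2^2+\gamma_3^2).
\end{equation}

Choose the weights to minimize $\sum\gamma_i^2$, and number the bases
so that $\gamma_1\ge\gamma_2\ge\gamma_3$. If all $\gamma_i$ equal
$1/3$, we are done, so assume $\gamma_1>\gamma_3$. Whenever
$\gamma_i>\gamma_3$, some $r_i\in F_i$ has weight zero. Otherwise we
could lower the four weights on $F_i$ and raise the four weights on
$F_3$ by the same small amount. This would decrease $\sum\gamma_j^2$
and preserve $S$, because $\sum_{r\in F_j}rr^T=I$ for each $j$.

The matrix $M=S-\lambda_1I$ is positive semidefinite. With
$z_i=1-\lambda_1-\gamma_i$, equation \eqref{eq:Sr} reads
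$M[r]=4p_r+z_i$ on $F_i$. Thus $0\le M[r_1]=z_1\le z_2\le z_3$.
We claim that
\[
 \sqrt{z_3}\le\sqrt{z_1}+\sqrt{z_2}.
\]
This is clear if $\gamma_2=\gamma_3$. Otherwise $M[r_2]=z_2$, and for
one choice of sign $r_3=r_1\pm r_2$ is a root. Its inner products with
$r_1$ and $r_2$ are $\pm1/2$, so $r_3\in\pm F_3$ and $M[r_3]\ge z_3$.
The triangle inequality for the seminorm $\sqrt{M[\,\cdot\,]}$ proves
the claim.

The numbers $\sqrt{z_i}$ are therefore the sides of a possibly
degenerate triangle, and Heron's formula gives
$2\sum z_i^2\le(\sum z_i)^2$. Since $\sum z_i=2-3\lambda_1\ge0$,
\[
 3\sum\gamma_i^2-1=\sum_{i<j}(\gamma_i-\gamma_j)^2
 =3\sum z_i^2-\Bigl(\sum z_i\Bigr)^2\le\tfrac12(2-3\lambda_1)_+^2.
\]
Together with \eqref{eq:Wexact}, this is \eqref{eq:WD}.

Now let $\Lambda=\Lambda_A$. By \eqref{eq:basic},
$d\le(4/5)^{1/4}<0.946$. Identify $\Rt$ with the edges of the complete
graph on five vertices. Two distinct edges have inner product $\pm1/2$
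if they meet and $0$ otherwise. If $n_i$ is the total weight of the
edges at vertex $i$, then $\sum n_i=2$ and
\[
 X+4=16\sum_{r,r'}p_rp_{r'}(r\cdot r')^2
 =8\sum_rp_r^2+4\sum_{i=1}^5n_i^2\ge\tfrac23W+\tfrac{16}5.
\]
Thus $W\le\frac65+\frac32X=\frac65+\frac29(9y)^2$. By
Lemma~\ref{lem:det} and the arithmetic--geometric mean inequality,
\[
 d\le2^{1/4}\Bigl(\tfrac25(1+3y)(1-y)^3\Bigr)^{1/4}
 \le2^{1/4}\,\frac{17-9y}{20}.
\]
As $2^{-1/4}>0.84$, we get $9y\le17-16.8\,d=0.2+16.8\,\delta$, which
proves \eqref{eq:WA}.
\end{proof}

\section{Comparison for potentials with a double zero}\label{sec:comparison}
In this section, $w$ is one of the functions
\begin{equation}\label{eq:w}
 w_t(u)=e^{-t(u-1)}\quad(t\ge\tau),\qquad
 w_*(u)=\frac{2u+1}3\,e^{-\tau(u-1)},
\end{equation}
and
\[
 f(u)=\frac{5u-7}2,\qquad g(u)=f(u)^2w(u)\qquad(u\ge0).
\]
Thus $g\ge0$ and $g(1)=1$.

\begin{theorem}[Comparison for $g$]\label{thm:g}
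If $L$ has covolume one and is not isometric to $\D$, then
\[
 \sum_{v\in L}g\bigl(|v|^2/\sqrt2\bigr)
 >\sum_{v\in\D}g\bigl(|v|^2/\sqrt2\bigr).
\]
\end{theorem}

We estimate the gain on the roots and the possible loss on the other
vectors, and then compare them one eigenvalue at a time. Put
\[
 \ell=-\log d,\qquad K=2.19+6.9\,\ell,\qquad
 \varphi(\lambda)=\lambda-1-\log\lambda.
\]
If $\Lambda=\Lambda_D$, then \eqref{eq:basic} gives
\begin{equation}\label{eq:ell}
 4\ell=\sum_j\varphi(\lambda_j).
\end{equation}
For every $\lambda>0$, Jensen's inequality for the measure
$2\xi\dd\xi$ on $[0,1]$ gives
\begin{equation}\label{eq:phi}
 \varphi(\lambda)=(\lambda-1)^2\int_0^1\frac{\xi\dd\xi}{1+\xi(\lambda-1)}
 \ge\frac{3(\lambda-1)^2}{2(1+2\lambda)}.
\end{equation}

\begin{lemma}[Scalar estimates]\label{lem:scalar}
Each function $w$ in \eqref{eq:w} has the following properties.
\begin{enumerate}
\item[(i)] The function $\sqrt w$ is decreasing on $[0,\infty)$ and
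convex on $[7/5,\infty)$. The function $h=(-f)_+\sqrt w$ is convex and
nonincreasing on $[0,\infty)$.
\item[(ii)] If $0<\delta\le2/5$, then
\[
 g(d)\ge1+8.77\,\delta+32\,\delta^2+66\,\delta^3>1+4K\ell.
\]
\item[(iii)] With all sums taken over $k\ge2$,
\[
 \sum\sigma_kg(k)\le\frac1{15},\qquad
 -\sum\sigma_kk\,g'(k)\le\frac7{25},\qquad
 \frac52\sum\sigma_kk^2f(k)|w'(k)|\le\frac{12}7.
\]
\end{enumerate}
\end{lemma}
These are calculus exercises; the details are in Appendix~\ref{app}.

\begin{lemma}[The root estimate]\label{lem:roots}
One has $\sum_{r\in\Rt}g(A[r])\ge12\,g(d)/W$.
\end{lemma}
\begin{proof}
We have $g\ge h^2$ everywhere, with equality at $d$. The
Cauchy--Schwarz inequality, Jensen's inequality and \eqref{eq:basic}
give
\[
 \frac W{12}\sum_{r\in\Rt}h(A[r])^2
 \ge\Bigl(\sum_{r\in\Rt}p_rh(A[r])\Bigr)^2\ge h(d)^2.\qedhere
\]
\end{proof}

The loss on the remaining vectors is measured by
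\begin{equation}\label{eq:eta}
 \eta=\sum_{k\ge2}\sigma_kg(k)
      -\frac1{24}\sum_{v\in\Lambda,\ |v|>1}g(A[v]).
\end{equation}
Since $g\ge0$, Lemma~\ref{lem:scalar}(iii) gives $\eta\le1/15$ in all
cases. Near $\D$ we need a bound that vanishes at $S=I$. Define
\[
 \rho(\lambda)=
 \begin{cases}
 (\lambda-1)^2\Bigl(\dfrac1{25\lambda}+\dfrac1{7\lambda^2}\Bigr),
   &\lambda\ge2/3,\\[3mm]
 \dfrac8{15}(2-3\lambda)^2+\dfrac1{15},&0<\lambda<2/3.
 \end{cases}
\]

\begin{lemma}[The higher-shell estimate]\label{lem:shells}
If $\Lambda=\Lambda_D$ and $\lambda_1\ge2/3$, then
$\eta\le\sum_j\rho(\lambda_j)$.
\end{lemma}
\begin{proof}
We first recall why $\Sh_k$ has the same moments of degrees two and
four as the sphere containing it. The shell is invariant under signed
permutations and under the reflection in $(1,1,1,1)^\perp$. The signed
permutations show that $\sum_{v\in\Sh_k}(v\cdot z)^2$ is a multiple of
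$|z|^2$, and that $\sum_{v\in\Sh_k}(v\cdot z)^4=a\sum z_i^4+b|z|^4$.
The reflection takes $e_1$ to $(1,-1,-1,-1)/2$, which forces $a=0$.

Hence, as on the sphere, the numbers $A[v]/k$, $v\in\Sh_k$, have mean
$\frac14\tr A$ and variance
$\frac1{12}\bigl(\tr A^2-\frac14(\tr A)^2\bigr)$. Put
\[
 m=\tfrac14\tr A-1,\qquad
 n=\frac14\sum_j\Bigl(\frac1{\lambda_j}-1\Bigr)
  =\frac14\sum_j\frac{(\lambda_j-1)^2}{\lambda_j},\qquad
 T=\sum_j\frac{(\lambda_j-1)^2}{\lambda_j^2}.
\]
Since $A=dS^{-1}$, the mean is $1+m=e^{-\ell}(1+n)$ and the variance
is $d^2(T-4n^2)/12$. Also $m\ge0$, because $\det A=1$. For
$\lambda\ge2/3$ we have $2(1+2\lambda)\le7\lambda$, so \eqref{eq:ell}
and \eqref{eq:phi} give $\ell\ge3n/7$. Therefore
$1+m\le(1+n)/(1+3n/7)\le1+4n/7$. We conclude that
\begin{equation}\label{eq:moments}
 0\le m\le\frac{4n}7,\qquad
 \frac1{|\Sh_k|}\sum_{v\in\Sh_k}\Bigl(\frac{A[v]}k-1\Bigr)^2
 \le\frac{T-4n^2}{12}+\frac{16n^2}{49}\le\frac T{12}.
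\end{equation}

Next, fix $k\ge2$ and write $\omega=\sqrt w$. For every $u\ge0$,
\[
 \sqrt{g(u)}\ge f(u)\bigl(\omega(k)+\omega'(k)(u-k)\bigr).
\]
For $u\ge7/5$ this follows from the convexity of $\omega$, and for
$u<7/5$ the right-hand side is negative. Inserting it in
$g(u)\ge2\sqrt{g(k)}\sqrt{g(u)}-g(k)$ gives
\[
 g(u)\ge g(k)+g'(k)(u-k)-\tfrac52f(k)|w'(k)|(u-k)^2.
\]
Put $u=A[v]$ and sum over $v\in\Sh_k$ and $k\ge2$. By (F2),
\eqref{eq:moments} and Lemma~\ref{lem:scalar}(iii),
\[
 \eta\le\frac7{25}\cdot\frac{4n}7+\frac{12}7\cdot\frac T{12}
 =\sum_j\rho(\lambda_j).\qedhere
\]
\end{proof}

\begin{lemma}[The estimate for one eigenvalue]\label{lem:eigen}
If $\Lambda=\Lambda_D$, every eigenvalue $\lambda$ of $S$ satisfies
\[
 K\varphi(\lambda)\ge\tfrac45(\lambda-1)^2+\rho(\lambda).
\]
\end{lemma}
\begin{proof}
Let $\lambda\ge2/3$. By \eqref{eq:phi}, it suffices to show that
\[
 K\ge R(\lambda):=\frac23(1+2\lambda)
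 \Bigl(\frac45+\frac1{25\lambda}+\frac1{7\lambda^2}\Bigr).
\]
The function $R$ is a positive combination of
$\lambda,1,\lambda^{-1},\lambda^{-2}$, so it is convex. Moreover,
\[
 R(2/3)<1.84,\qquad R(9/7)<2.19,\qquad R(4)<4.92.
\]
Since $K\ge2.19$, this settles $2/3\le\lambda\le9/7$. For
$9/7\le\lambda<4$, apply the arithmetic--geometric mean inequality to
$\lambda/2$ and the other three eigenvalues. It gives
$d\le2^{1/4}(1-\lambda/8)\le1.19(1-\lambda/8)$. As $\ell\ge1-d$,
\[
 K\ge2.19+6.9\bigl(1-1.19(1-\lambda/8)\bigr).
\]
The right-hand side is affine in $\lambda$. It exceeds $2.19$ at $9/7$
and $4.98$ at $4$, so it exceeds $R$ between these points.

Now let $\lambda<2/3$ and put $\nu=2-3\lambda\in(0,2)$. Then
\[
 \varphi(\lambda)\ge\frac{(1+\nu)^2}{14-4\nu},\qquad
 \tfrac45(\lambda-1)^2+\rho(\lambda)=\frac{7+8\nu+28\nu^2}{45},
\]
the first by \eqref{eq:phi}. By \eqref{eq:ell},
$\ell\ge\varphi(\lambda)/4\ge(1+\nu)^2/56$, and so
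$45K\ge98+4(1+\nu)^2$. The assertion follows from the identity
\begin{multline*}
 98(1+\nu)^2+4(1+\nu)^4-(14-4\nu)(7+8\nu+28\nu^2)\\
 =4+128\nu(1-\nu)^2+18\nu^2+4\nu^4,
\end{multline*}
whose right-hand side is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
We have $\delta>0$. Choose the weights as in
Theorem~\ref{thm:weights}. By \eqref{eq:transfer}, (F2),
\eqref{eq:eta} and Lemma~\ref{lem:roots}, the sum over $L$ minus the
sum over $\D$ is at least $24\bigl(g(d)/W-1-\eta\bigr)$. We must
therefore prove
\begin{equation}\label{eq:goal}
 g(d)>(1+\eta)W.
\end{equation}
Recall that $1+\eta\le16/15$ and $1\le W\le12$. If $\delta\ge2/5$,
then Lemma~\ref{lem:scalar}(i) and (ii) give
$g(d)\ge g(3/5)>13>\frac{16}{15}W$. From now on, let $\delta<2/5$.

Suppose that $\Lambda=\Lambda_A$. By \eqref{eq:WA},
$\frac{16}{15}W\le1.29+1.6\,\delta+67\,\delta^2$, so
Lemma~\ref{lem:scalar}(ii) gives
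\[
 g(d)-\tfrac{16}{15}W\ge-0.29+7.17\,\delta-35\,\delta^2+66\,\delta^3.
\]
This cubic is increasing, since $35^2<3\cdot66\cdot7.17$, and its
value at $0.054$ exceeds $0.005$. As $\delta>0.054$, we obtain
\eqref{eq:goal}.

Suppose that $\Lambda=\Lambda_D$. Lemma~\ref{lem:scalar}(ii),
\eqref{eq:ell} and Lemma~\ref{lem:eigen} give
\[
 g(d)>1+K\sum_j\varphi(\lambda_j)\ge1+\tfrac45X+\sum_j\rho(\lambda_j).
\]
If $\lambda_1<2/3$, we keep only $\rho(\lambda_1)$ in the last sum and
use \eqref{eq:WD}:
\[
 g(d)>\tfrac{16}{15}\bigl(1+\tfrac34X+\tfrac12(2-3\lambda_1)^2\bigr)
 \ge\tfrac{16}{15}W.
\]
If $\lambda_1\ge2/3$, then \eqref{eq:WD} and Lemma~\ref{lem:shells}
give
\[
 g(d)>1+\tfrac{16}{15}(W-1)+\eta\ge(1+\eta)W.
\]
Thus \eqref{eq:goal} holds in every case.
\end{proof}

\section{Duality and proof of the theta theorem}\label{sec:theta}
In this section, we pass from the potentials $g$ to the Gaussian. The
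result is a refinement of Theorem~\ref{thm:main}.

\begin{theorem}[Convexity of the theta difference]\label{thm:convex}
Let $L$ have covolume one and not be isometric to $\D$. Then the
function $\Psi$ in \eqref{eq:Psi} satisfies $\Psi>0$, $\Psi'>0$ and
$\Psi''>0$ on $[1,\infty)$.
\end{theorem}

We work in the variable $x=2\pi|v|^2=2\tau u$, in which the double
zero of $g$ lies at
\[
 c=14\tau/5\in(12.4,\,12.5).
\]
For a polynomial $P$, put
\[
 \Delta_L[P]=\sum_{v\in L}P(2\pi|v|^2)e^{-\pi|v|^2}
            -\sum_{v\in\D}P(2\pi|v|^2)e^{-\pi|v|^2}.
\]
Apply $(-2\partial_\alpha)^j$, $0\le j\le3$, to the formula in (F1) at
$\alpha=1$. For $\deg P\le3$ this gives
\begin{equation}\label{eq:dual}
 \Delta_{L^*}[P]=\Delta_L[P^\sharp],
\end{equation}
where the linear map $P\mapsto P^\sharp$ takes $1,x,x^2,x^3$ to
\[
 1,\qquad 4-x,\qquad 24-12x+x^2,\qquad 192-144x+24x^2-x^3.
\]

\begin{lemma}[A cubic identity]\label{lem:cubic}
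Let $P_b(x)=(x-c)^2(x+b)$ and
\[
 b_0=c-8+\frac{2c}{(c-2)(c-3)},\qquad b_1=2c-12.
\]
Then $\tau<b_0<b_1$, and for every real $b$,
\begin{equation}\label{eq:cubic}
 P_{2b_1-b}(x)+P_b^\sharp(x)
 =4(c-3)\bigl[(c-2)(b-b_0)+(b_1-b)(c-x)\bigr].
\end{equation}
\end{lemma}
\begin{proof}
The bounds for $c$ give $4.6<b_0<4.8$ and $b_1>12$. From
$P_b=x^3+(b-2c)x^2+(c^2-2bc)x+bc^2$ we find
$P_b^\sharp=-x^3+(24-2c+b)x^2+\cdots$ and
\begin{align*}
 P_b^\sharp(c)&=4(c^2-5c+6)\,b-4(c^3-13c^2+48c-48)
               =4(c-2)(c-3)(b-b_0),\\
 (P_b^\sharp)'(c)&=4(c-3)\,b-8(c-3)(c-6)=-4(c-3)(b_1-b).
\end{align*}
The terms in $x^3$ and $x^2$ cancel on the left of \eqref{eq:cubic},
so both sides are affine. They have the same value and slope at $c$,
because $P_{2b_1-b}$ has a double zero there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The function $\Psi(\alpha)$ is the difference of the sums of
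$e^{\alpha(c-x)/2}$ over $L$ and over $\D$. Termwise differentiation
shows that $\Psi''(\alpha)$ is the corresponding difference for
$\frac14(x-c)^2e^{\alpha(c-x)/2}$. For $\alpha\ge1$, this potential is
a positive multiple of $g(u)$ with $w=w_{\tau\alpha}$. Hence
$\Psi''>0$ on $[1,\infty)$ by Theorem~\ref{thm:g}.

For $b\ge\tau$ we have $P_b=P_\tau+(b-\tau)(x-c)^2$. Here
$P_\tau(x)e^{-x/2}$ and $(x-c)^2e^{-x/2}$ are positive multiples of
$g(u)$ with $w=w_*$ and $w=w_\tau$, respectively. By (F1), $L^*$ is
not isometric to $\D$ either. Theorem~\ref{thm:g} and \eqref{eq:dual}
therefore give
\[
 \Delta_L[P_b]>0,\qquad
 \Delta_L[P_b^\sharp]=\Delta_{L^*}[P_b]>0\qquad(b\ge\tau).
\]
So $\Delta_L$ is positive on the left-hand side of \eqref{eq:cubic}
when $b=b_1$ and when $b=b_0$. These two choices give, respectively,
\[
 \Psi(1)=e^{c/2}\Delta_L[1]>0,\qquad
 \Psi'(1)=\tfrac12e^{c/2}\Delta_L[c-x]>0.
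\]
Since $\Psi''>0$, both $\Psi'$ and $\Psi$ are positive on
$[1,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:convex} covers $\alpha\ge1$. For $\alpha<1$, apply it
to $L^*$ and use (F1):
\[
 \Theta(\alpha,L)-\Theta(\alpha,\D)
 =\alpha^{-2}\bigl(\Theta(1/\alpha,L^*)-\Theta(1/\alpha,\D)\bigr)>0.\qedhere
\]
\end{proof}

\section{Epstein zeta functions}\label{sec:epstein}
\begin{proof}[Proof of Theorem~\ref{thm:Epstein}]
For $s>2$, Euler's integral for the Gamma function gives
\[
 E(L,s)-E(\D,s)=\frac{\pi^s}{\Gamma(s)}\int_0^\infty
 \bigl(\Theta(\alpha,L)-\Theta(\alpha,\D)\bigr)\alpha^{s-1}\dd\alpha.
\]
The theta difference decays exponentially in $\alpha$ as
$\alpha\to\infty$ and, by (F1), exponentially in $1/\alpha$ as
$\alpha\to0$. The right-hand side is thus entire in $s$, and the
identity extends to the analytic continuations. For $s>0$, it is
positive by Theorem~\ref{thm:main}.
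\end{proof}

\appendix
\section{Proof of the scalar estimates}\label{app}
We prove the three parts of Lemma~\ref{lem:scalar}. About $\tau$ we
use only that $4.44<\tau<4.45$ and $q:=e^{-\tau}<1/85$; the latter
holds because $\log85=4.44265\ldots<\tau$.

\begin{proof}[Proof of Lemma~\ref{lem:scalar}\textup{(i)}]
For $w_*$, put $z=2/(2u+1)$ and $\kappa=(\tau-z)/2$. For $w_t$, put
$z=0$ and $\kappa=t/2$. In both cases $0\le z\le2$ and $\kappa>1.2$,
and $\omega=\sqrt w$ satisfies
\[
 \omega'=-\kappa\omega,\qquad\omega''=(\kappa^2-z^2/2)\,\omega.
\]
Thus $\omega$ decreases. For $u\ge7/5$ we have $z<1$, so $\omega''>0$.
For $0\le u<7/5$,
\[
 h''=\tfrac52\bigl[2\kappa+(\tfrac75-u)(\kappa^2-z^2/2)\bigr]\omega
 \ge\tfrac52\,(2.4-1.4\cdot0.56)\,\omega>0.
\]
Hence $h$ is convex on $[0,7/5]$, where it decreases to zero, and it
vanishes afterwards. It is therefore convex on $[0,\infty)$.
\end{proof}

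\begin{proof}[Proof of Lemma~\ref{lem:scalar}\textup{(ii)}]
For $0<\delta\le2/5$,
\begin{align*}
 w(d)\ge(1-\tfrac23\delta)e^{4.44\delta}
 &\ge(1-\tfrac23\delta)
  (1+4.44\,\delta+9.856\,\delta^2+14.58\,\delta^3+16\,\delta^4)\\
 &\ge1+3.773\,\delta+6.896\,\delta^2+8\,\delta^3.
\end{align*}
Multiplying by $f(d)^2=1+5\delta+6.25\,\delta^2$ gives the first
inequality. In the same range,
\[
 \ell\le\delta+\tfrac12\delta^2+\tfrac59\delta^3,\qquad
 \ell^2\le4\sinh^2\frac\ell2=\frac{\delta^2}{1-\delta}
 \le\delta^2+\tfrac53\delta^3.
\]
Hence
$4K\ell=8.76\,\ell+27.6\,\ell^2\le8.76\,\delta+31.98\,\delta^2+51\,\delta^3$,
which gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}\textup{(iii)}]
The functions \eqref{eq:w} have the form
$w(u)=(1+\beta(u-1))e^{-t(u-1)}$, with $\beta=0$ and $t\ge\tau$, or
with $\beta=2/3$ and $t=\tau$. Up to positive factors independent of
$w$, the $k$th terms of the three series are $w(k)$ and
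\[
 |w'(k)|-\theta w(k)
 =\bigl[t-\theta+\beta\bigl((k-1)(t-\theta)-1\bigr)\bigr]e^{-t(k-1)},
\]
with $\theta=5/f(k)\le10/3$ and $\theta=0$. Since
$(k-1)(t-\theta)>1$, all three decrease in $t$ when $\beta=0$, and
increase in $\beta$. It is thus enough to treat $w_*$.

Using $\sigma_2=\sigma_4=1$ and $\sigma_3=4$, we obtain the following
bounds.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
 k&\sigma_kg(k)&-\sigma_kk\,g'(k)&\frac52\sigma_kk^2f(k)|w'(k)|\\ \hline
 2&\frac{15}4q<0.0442&(\frac{15}2\tau-28)q<0.064&(25\tau-10)q<1.192\\
 3&\frac{448}3q^2<0.0207&16(28\tau-43)q^2<0.181&120(7\tau-2)q^2<0.485\\
 4&<127q^3<0.0003&<1754q^3<0.003&<3298q^3<0.006\\
 \ge5&<0.0005&<0.009&<0.009\\ \hline
 \text{sum}&<0.0657&<0.257&<1.692
\end{array}
\]
The row $k\ge5$ bounds the whole tail. Indeed, $\sigma_k\le k^2$,
$f(k)\le5k/2$, $w_*(k)\le kq^{k-1}$ and $|w_*'(k)|\le\tau w_*(k)$. So
the terms are at most $7k^5q^{k-1}$ in the first column and
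$28k^6q^{k-1}$ in the other two, and for $k\ge5$ these majorants have
successive ratios below $1/25$. The three sums are less than $1/15$,
$7/25$ and $12/7$, as required.
\end{proof}

\end{document}
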